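\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\GL{{\rm GL}}
\def\rme{{\rm e}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\gp{{\mathfrak p}}
\def\bc{{\bf c}}
\def\bd{{\bf d}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bx{{\bf x}}
\def\Lg{{\mathsf g}}
\def\Lt{{\mathsf t}}
\def\Le{{\mathsf e}}
\def\Ls{{\mathsf s}}

\begin{document}

\title[Transcendence and automaticity in higher dimension]{Transcendence and automaticity of multidimensional continued fractions}
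\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ordinary continued fraction expansion of an algebraic number, like its expansion in an integer base, is never automatic unless it is ultimately periodic. We show that both statements fail in higher dimension. We construct a uniformly contracting unimodular continued fraction algorithm and a vector over $\Q(\sqrt5)$ whose expansion is $2$-automatic and contains no fourth power. The same word is the address of a rational point of a strongly separated self-affine Cantor set defined over $\Q$. We then prove that, among words of linear complexity and finite critical exponent, only morphic words can give such examples. This applies to the Jacobi--Perron algorithm in every dimension. In particular, a Sturmian Jacobi--Perron expansion whose slope is not quadratic represents a vector with a transcendental coordinate.
\end{abstract}

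\maketitle

\tableofcontents

\section{Introduction and main results}\label{intro}

For an infinite word $\bu=u_1u_2\ldots$ over a finite alphabet, $p(n,\bu)$ stands for the number of its distinct factors of length $n$. The word has \emph{finite critical exponent} if, for some integer $\nu$, none of its factors is the $\nu$-th power of a nonempty word. It is \emph{morphic} if it is the image under a nonerasing morphism of a fixed point $\sigma^\infty(a)$, where $\sigma$ is a nonerasing morphism and $\sigma(a)$ begins with $a$ and has length at least two. Automatic words are morphic and satisfy $p(n,\bu)=O(n)$; see \cite{AS}.

Cobham \cite{Cob} predicted in 1968 that the expansion of an algebraic irrational number in an integer base is never automatic. Ferenczi and Mauduit \cite{FM} ruled out Sturmian expansions in 1997. Ten years later, Adamczewski and Bugeaud \cite{AB07} showed that $p(n,\bu)/n$ tends to infinity for every such expansion, which contains Cobham's conjecture. For the continued fraction expansion of an algebraic number of degree at least three, the corresponding steps were taken by Allouche, Davison, Queff\'elec and Zamboni \cite{ADQZ} and by Bugeaud \cite{Bu13}.

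Much less is known in higher dimension. Tamura \cite{Tam} studied particular transcendental vectors with explicit Jacobi--Perron expansions. Accossato, Murru and Romeo \cite{AMR} obtained transcendence criteria for Jacobi--Perron expansions of Liouville type and for quasi-periodic ones. To our knowledge, it has not been decided whether the theorems of \cite{AB07,Bu13} reflect a principle valid for multidimensional expansions in general. We show that they do not, and we locate the exceptions.

Let $\cC$ be the cone of vectors of $\R^d$ with nonnegative coordinates. By a \emph{continued fraction algorithm} in $\R^d$ we mean a finite or countable family $(A_a)$ of nonnegative matrices in $\GL_d(\Z)$ such that the cones $A_a\cC$ have pairwise disjoint interiors and cover the interior of $\cC$. One step of the algorithm replaces $x\in A_a\cC$ by $A_a^{-1}x$; see \cite{Schw} for the general theory. A word $\bu$ is an \emph{expansion} of a nonzero vector $x$ if
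$$
x\in A_{u_1}\cdots A_{u_n}\cC,\quad n\ge1 .
$$
We call the algorithm \emph{contracting} if the $A_a$ are positive and the cones $A_a\cC$ have uniformly bounded diameter for Hilbert's projective metric. In that case every expansion converges exponentially fast to the direction of $x$, by Birkhoff's theorem \cite{Bir}. Moreover $x$ is interior to all the cones above, so it has no other expansion.

\begin{theorem}\label{cf}
There exist a contracting continued fraction algorithm in $\R^{46}$ and a vector with coordinates in $\Q(\sqrt5)$ whose expansion is a $2$-automatic word $\bc$ on six letters which contains no fourth power. In particular, $\bc$ is not ultimately periodic.
\end{theorem}

Theorem \ref{cf} is deduced from its analogue for digit expansions. Let $(f_a)$ be a finite family of invertible affine contractions of a normed space $\R^m$. We call it \emph{separated} if the $f_a$ map some nonempty compact set onto pairwise disjoint subsets of itself. Each point of the attractor is then equal to $\lim f_{u_1}\circ\cdots\circ f_{u_n}(0)$ for exactly one word $\bu$, its \emph{address}.

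\begin{theorem}\label{affine}
There is a separated family of six affine contractions of $\R^{22}$, with rational coefficients, for which the point with address $\bc$ is rational.
\end{theorem}

Incidentally, this answers in the negative the question of Schleischitz \cite[Problem 3]{Schl} whether the rational points of a rational self-affine Cantor set always have an ultimately periodic address.

The word $\bc$ is explicit and differs from a paperfolding word on a sparse set. The construction rests on the fact that conjugating a unipotent $2\times2$ matrix by a matrix $L$ squares an entry of $L$. This identity underlies Shimizu's lemma \cite{Shi} and the folding of continued fractions \cite{vdPS}. We combine it with Bennett's device \cite{Ben} of performing a computation, copying its result and undoing it. In this way, the linear parts attached to a block of digits of $\bc$ compute a later block of $\bc$.

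Our second main result goes in the opposite direction and covers the classical algorithm of Jacobi and Perron \cite{Per}. Starting from $\alpha^{(0)}$ in $\R^m$, this algorithm sets $a_i^{(n)}=\lfloor\alpha_i^{(n)}\rfloor$ and
$$
\alpha^{(n+1)}=\frac{1}{\alpha_1^{(n)}-a_1^{(n)}}
\bigl(\alpha_2^{(n)}-a_2^{(n)},\ldots,\alpha_m^{(n)}-a_m^{(n)},1\bigr).
$$
We only consider vectors for which no $\alpha_1^{(n)}$ is an integer. By their \emph{Jacobi--Perron expansion} we mean the word $a^{(1)}a^{(2)}\ldots$, whose letters lie in $\Z^m$.

\begin{theorem}\label{trans}
Let $\bu$ be an infinite word over a finite alphabet, with finite critical exponent, such that
\begin{equation}\label{lowc}
\liminf_{n\to\infty}\frac{p(n,\bu)}{n}<\infty .
\end{equation}
Assume that $\bu$ is not morphic.
\begin{enumerate}
\item[(i)] A vector whose Jacobi--Perron expansion is $\bu$ has a transcendental coordinate.
\item[(ii)] A vector whose expansion in a contracting continued fraction algorithm is $\bu$ is not proportional to an algebraic vector.
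\item[(iii)] For any separated family of affine contractions with algebraic coefficients, the point with address $\bu$ has a transcendental coordinate.
\end{enumerate}
\end{theorem}

No restriction is placed on the dimension or on the size of the partial quotients, and $\bu$ is not required to contain any power of prescribed exponent. Since $\bc$ has finite critical exponent and satisfies \eqref{lowc}, Theorems \ref{cf} and \ref{affine} show that the assumption that $\bu$ is not morphic cannot be removed from (ii) or (iii).

\begin{corollary}\label{sturm}
Let $m\ge1$. If the Jacobi--Perron expansion of a vector of $\R^m$ is a Sturmian word whose slope is not quadratic, then this vector has a transcendental coordinate.
\end{corollary}

For instance, every word over the letters $(0,1)$ and $(0,2)$ is a Jacobi--Perron expansion for $m=2$. The corollary applies to the Sturmian words of slope $1/\pi$ or $\sqrt[3]{2}-1$ over these letters, whatever their intercept.

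The algorithm of Theorem \ref{cf} is built for the purpose, and the coordinates of the vector are linearly dependent over $\Q$. We do not know whether a similar example exists with linearly independent coordinates, or for the Jacobi--Perron algorithm itself.

The Subspace Theorem, on which \cite{AB07,Bu13} depend, plays no role here. Theorem \ref{trans} is proved by a variant of Mahler's method \cite{Mah}. We factor $\bu$ into boundedly many blocks at larger and larger scales, and we extract a limit of the resulting words. Passing to such a limit is the way in which Loxton and van der Poorten \cite{LvdP} handle chains of functional equations; Bugeaud and Laurent \cite{BL} carried it out for Sturmian words of arbitrary intercept. These works conclude by means of the transcendence of a limit function. No such statement is available to us. Instead, we show that the limit word reproduces the algebraic point exactly, at infinitely many scales. This forces two of the factorizations to coincide, and we finish as in Durand's work on derived sequences \cite{Du98}.

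Sections \ref{word} and \ref{expansions} contain the proofs of Theorems \ref{cf} and \ref{affine}. The remaining sections are independent of them.

\section{A folded word}\label{word}

The six letters are integers, to which we give the names
$$
\Lg=1,\quad \bar\Lg=2,\quad \Lt=3,\quad \Le=4,\quad \bar\Lt=5,\quad \Ls=6 .
$$
For a positive integer $n=2^kq$ with $q$ odd, put
$$
\pi_n=\begin{cases}
\Lg&\text{if } k=0,\ q\equiv1 \bmod 4,\\
\bar\Lg&\text{if } k=0,\ q\equiv3 \bmod 4,\\
\Lt&\text{if } k\ge1,\ q\equiv1 \bmod 4,\\
\bar\Lt&\text{if } k\ge1,\ q\equiv3 \bmod 4,
\end{cases}
\qquad
c_n=\begin{cases}
\Ls&\text{if } q=1,\\
\Le&\text{if } q=3,\\
\pi_n&\text{if } q\ge5 .
\end{cases}
$$
The word of Theorems \ref{cf} and \ref{affine} is
$$
\bc=c_5c_6c_7\ldots=1426\ 13241526\ 1323152413251526\ \ldots
$$
If $W$ is a word over $\{\Lg,\bar\Lg,\Lt,\bar\Lt\}$, let $\overline W$ be obtained by reversing $W$ and exchanging barred and unbarred letters. Set
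$$
W_0=\Lg,\quad W_{j+1}=W_j\,\Lt\,\overline W_j,\quad N_j=2^{j+2},\quad j\ge0 .
$$
Thus $W_j$ has length $N_j/2-1$, and $\overline W_{j+1}=W_j\,\bar\Lt\,\overline W_j$.

\begin{lemma}\label{blocks}
The word $\bc$ is $2$-automatic and contains no fourth power. For $j\ge0$, we have
\begin{equation}\label{block}
c_{N_j+1}\cdots c_{2N_j}=W_j\,\Le\,\overline W_j\,\Ls .
\end{equation}
\end{lemma}

\begin{proof}
The conditions defining $c_n$ can be read by a finite automaton on the binary expansion of $n$, and automaticity is preserved by shifts.

The letters $\Lg,\Lt,\Ls$ occur exactly when $q\equiv1\bmod4$. Let $\ell=2^k\ell'$ with $\ell'$ odd. Any $2\ell$ consecutive integers include an integer $n=2^kq$ with $q$ odd. The odd part of $n+2\ell$ is $q+2\ell'\equiv q+2\bmod4$, so $c_{n+2\ell}\ne c_n$. Hence no factor of length $4\ell$ has period $\ell$.

We have $\pi_{N_j/2}=\Lt$ and $\pi_{N_j-i}=\overline{\pi_i}$ for $0<i<N_j/2$. By induction, $\pi_1\cdots\pi_{N_j-1}=W_j\,\Lt\,\overline W_j$. Furthermore, $c_{N_j+i}=\pi_i$ for $0<i<N_j$ with $i\neq N_j/2$, while $c_{3N_j/2}=\Le$ and $c_{2N_j}=\Ls$. This gives \eqref{block}.
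\end{proof}

Define column vectors by $\beta(a)=(a,0)^{\top}$ for $1\le a\le5$ and $\beta(6)=(6,1)^{\top}$. With $z$ an indeterminate, put
$$
D_j=\sum_{N_j<n\le2N_j}\beta(c_n)z^n\in\Z[z]^2,\quad j\ge0 .
$$
The second entry of $D_j$ is $z^{2N_j}$. Let $B_1,\ldots,B_4$ be the integer matrices given by
$$
B(Z)=\sum_{i=1}^4B_iZ^i=
\begin{pmatrix}Z^2+Z^4&-Z-2Z^2+Z^3\\0&Z^4\end{pmatrix}.
$$

\begin{lemma}\label{recD}
We have $D_{j+1}=B(z^{N_j/2})D_j$ for $j\ge0$.
\end{lemma}

\begin{proof}
Write $N=N_j$. By \eqref{block},
$$
c_{2N+1}\cdots c_{4N}=(W_j\,\Lt\,\overline W_j\,\Le)\,(W_j\,\bar\Lt\,\overline W_j\,\Ls).
$$
This word is made of two copies of \eqref{block}, shifted by $N$ and $2N$, with three letters changed. At the positions $5N/2$, $3N$ and $7N/2$ we have to add, respectively, $\Lt-\Le=-1$, $\Le-\Ls=-2$ and $\bar\Lt-\Le=1$. This is the first row of the asserted identity. The second row is clear.
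\end{proof}

For an indeterminate $x$, set
$$
L(\Lg)=L(\bar\Lg)^{-1}=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
L(\Lt)=L(\bar\Lt)^{-1}=\begin{pmatrix}1&-1\\0&1\end{pmatrix},
$$
and $L(a_1\cdots a_n)=L(a_n)\cdots L(a_1)$. Note that $L(\overline W)=L(W)^{-1}$.

\begin{lemma}\label{square}
For $j\ge0$, the lower left entry of $L(W_j)$ is $x^{2^j}$.
\end{lemma}

\begin{proof}
This holds for $j=0$. If $(\gamma,\delta)$ is the second row of $L(W_j)$, which has determinant one, then
$$
L(W_{j+1})=L(W_j)^{-1}L(\Lt)L(W_j)
=\begin{pmatrix}1&0\\0&1\end{pmatrix}
-\begin{pmatrix}\delta\\-\gamma\end{pmatrix}\begin{pmatrix}\gamma&\delta\end{pmatrix}.
$$
The lower left entry of this matrix is $\gamma^2$.
\end{proof}

\section{Automatic expansions of algebraic points}\label{expansions}

We write the elements of $\Z[z]^{22}$ in the form
$$
Y=(P,Q,R,w_1,w_1',\ldots,w_4,w_4'),
$$
where each of the eleven components lies in $\Z[z]^2$. To each letter $a$ we attach the vector $b_a=(\beta(a),0,\ldots,0)$ and the following matrix $G_a$ in $\GL_{22}(\Z[z])$. Components which are not mentioned are left unchanged.
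\begin{itemize}
\item If $a$ is one of $\Lg,\bar\Lg,\Lt,\bar\Lt$, then $G_a$ acts on each column $(w_i,w_i')^\top$ by the matrix $L(a)$, taken at $x=z^{4i}$.
\item $G_\Le$ replaces $R$ by $R+B_1w_1'+\cdots+B_4w_4'$.
\item $G_\Ls$ simultaneously replaces $(P,Q,R)$ by $(Q,R,P)$ and each $w_i$ by $w_i-Q+R$.
\end{itemize}
Let $S_j$ be the element with
$$
P=D_j,\quad Q=D_{j+1},\quad R=0,\quad w_i=D_{j+1},\quad w_i'=0\quad(1\le i\le4),
$$
and define a sequence $(Y_n)_{n\ge5}$ by
\begin{equation}\label{recY}
Y_5=S_0,\qquad Y_{n+1}=G_{c_n}(Y_n-z^nb_{c_n}).
\end{equation}

\begin{proposition}\label{rounds}
We have $Y_{N_j+1}=S_j$ for every $j\ge0$.
\end{proposition}

\begin{proof}
Assume this for some $j$, and follow \eqref{recY} along the word $W_j\,\Le\,\overline W_j\,\Ls$. Before the last letter, the matrices neither use nor modify $P$ and $Q$.

After $W_j$, Lemma \ref{square} shows that $w_i'=z^{iN_j}D_{j+1}$. As $N_j=N_{j+1}/2$, the letter $\Le$ produces
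$$
R=B(z^{N_j})D_{j+1}=D_{j+2},
$$
by Lemma \ref{recD}. The word $\overline W_j$ then brings each pair $(w_i,w_i')$ back to $(D_{j+1},0)$. Meanwhile, the subtractions in \eqref{recY} remove the terms of $D_j$ from $P$ one at a time, the last one just before $G_\Ls$ is applied. So $G_\Ls$ is applied to the element with $(P,Q,R)=(0,D_{j+1},D_{j+2})$ and $(w_i,w_i')=(D_{j+1},0)$. The result is $S_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
Give $z$ a real value with $0<z\le1/100$, and equip $\R^{22}$ with the supremum norm. Summing absolute values along rows, we see that $G_\Le^{-1}$ has norm at most $7$, that $G_\Ls^{-1}$ has norm at most $3$, and that the other four inverses have norm at most $2$. Consequently, the maps
$$
f_a(y)=b_a+zG_a^{-1}y,\quad1\le a\le6,
$$
are invertible contractions, and
\begin{equation}\label{near}
|f_a(y)-b_a|\le49z<1/2\quad\text{for } y\in[-7,7]^{22}.
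\end{equation}
The first coordinate of $b_a$ is $a$. Thus the $f_a$ map the cube $[-7,7]^{22}$ onto pairwise disjoint subsets of itself.

Put $y_n=z^{-n}Y_n$. Then \eqref{recY} reads
\begin{equation}\label{recy}
y_n=f_{c_n}(y_{n+1}),\quad n\ge5 .
\end{equation}
By Proposition \ref{rounds}, the coordinates of $y_{N_j+1}$ are polynomials in $z$ with coefficients in $\{0,\ldots,6\}$. This point therefore lies in the cube for every $j$, and by \eqref{recy} so does every $y_n$. It follows that $y_5$ is the point with address $\bc$. Its coordinates, and the coefficients of the $f_a$, belong to $\Z[z]$. It remains to take $z=1/100$.
\end{proof}

To obtain unimodular matrices, we take for $z$ a unit of $\cO=\Z[\varphi]$, where $\varphi=(1+\sqrt5)/2$. The two real embeddings of $\cO$ identify $\Lambda=\cO\times\cO^{22}$ with a lattice in $\R^{23}\times\R^{23}$. We write the points of this space as $(x_0,x;x_0',x')$, the primed coordinates corresponding to the embedding $\varphi\mapsto\varphi'=-1/\varphi$. Every matrix in $\GL_{23}(\cO)$ defines a linear automorphism of the space which preserves $\Lambda$. Put $o_a=(1,b_a;0,0)$.

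\begin{lemma}\label{cone}
There is a basis of $\Lambda$ on which $x_0$ is positive and which generates a cone containing $o_1,\ldots,o_6$ in its interior.
\end{lemma}

\begin{proof}
Let $h_1,\ldots,h_{44}$ be a $\Z$-basis of $\cO^{22}$. In $\cO\times\cO^{22}$, set
$$
v_i=(\varphi^{-10},h_i)\ \ (1\le i\le44),\quad v_{45}=(1,0)-(v_1+\cdots+v_{44}),\quad v_{46}=(\varphi,0).
$$
These vectors generate $\Lambda$, and $x_0$ is positive on each of them since $\varphi^{10}>44$. The real linear combination $v_1+\cdots+v_{45}+\varphi v_{46}$ equals $(1+\varphi^2,0;0,0)$. Hence $o=(1,0;0,0)$ is interior to the cone generated by the $v_i$.

Now let $U={\rm diag}(1,\varphi^k,\ldots,\varphi^k)\in\GL_{23}(\cO)$. It preserves $x_0$, and $U^{-1}o_a$ tends to $o$ as $k$ tends to infinity. For large $k$, the basis $Uv_1,\ldots,Uv_{46}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cf}]
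We use the basis of Lemma \ref{cone} to identify $\Lambda$ with $\Z^{46}$, so that the cone it generates becomes $\cC$. The section $\Sigma=\cC\cap\{x_0=1\}$ is compact. Choose pairwise disjoint neighbourhoods $\Omega_a$ of the points $o_a$ in the relative interior of $\Sigma$. For positive integers $k$ and $l$, put $z=\varphi^{-k}$ and
$$
A_a=\varphi^l\begin{pmatrix}1&0\\b_a&zG_a^{-1}\end{pmatrix}\in\GL_{23}(\cO),\quad1\le a\le6 .
$$
The image under $\varphi^{-l}A_a$, where $\varphi^{-l}$ acts as a real scalar, of a point $(1,x;x_0',x')$ of $\Sigma$ has unprimed part $(1,b_a+O(z))$ and primed part $O_k(\varphi^{-2l})$. We fix first $k$ and then $l$ so large that this image always lies in $\Omega_a$. Viewed in $\GL_{46}(\Z)$, the six matrices $A_a$ are then positive, and the cones $A_a\cC$ meet only at the origin.

By \eqref{near} and \eqref{recy}, we may also arrange, when choosing $k$, that $\hat y_n=(1,y_n;0,0)$ lies in $\Omega_{c_n}$ for every $n\ge5$. Since $A_{c_n}\hat y_{n+1}=\varphi^l\hat y_n$, we get
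$$
\hat y_5\in A_{c_5}\cdots A_{c_n}\cC,\quad n\ge5 .
$$
The coordinates of $\hat y_5$ in our basis belong to $\Q(\sqrt5)$.

It remains to complete the six matrices to a contracting algorithm. Every finite rational fan can be refined into a fan of unimodular cones \cite[Theorem 11.1.9]{CLS}. Alternating such refinements with cuts by rational hyperplanes, we obtain subdivisions $\cT_1,\cT_2,\ldots$ of $\cC$ into unimodular cones such that $\cT_{i+1}$ refines $\cT_i$, each $A_a\cC$ is a union of cones of $\cT_1$, and the mesh of $\cT_i$ on $\Sigma$ tends to zero.

Call a $46$-dimensional cone of some $\cT_i$ small if it lies in none of the six cones $A_a\cC$, meets the boundary of $\cC$ only at the origin, and has Hilbert diameter at most $1$. Two such cones are nested or have disjoint interiors. Every interior point of $\cC$ outside the six cones lies in a small cone, hence in a maximal one. Each maximal small cone is of the form $A\cC$ with $A$ a positive matrix in $\GL_{46}(\Z)$. Adjoining these matrices to $A_1,\ldots,A_6$ gives a contracting algorithm in which $\hat y_5$ has expansion $\bc$. We conclude by Lemma \ref{blocks}.
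\end{proof}

\section{Products of positive matrices and their power series}\label{products}

From now on, $\cA$ is a finite alphabet and $(M_a)_{a\in\cA}$ is a family of $d\times d$ matrices, $d\ge2$, with entries in a real number field $K$. For $W=a_1\cdots a_n$, we write $|W|=n$ and $M_W=M_{a_1}\cdots M_{a_n}$. We assume that there is an integer $\ell_0$ such that
\begin{equation}\label{pos}
M_W\text{ is positive whenever }|W|\ge\ell_0 .
\end{equation}
For a vector or a matrix, $|\cdot|$ is the largest modulus of an entry and $h(\cdot)$ the largest logarithmic Weil height of an entry.

If $|W|\ge\ell_0$, then $M_W$ can be written uniquely as a positive multiple of
$$
\begin{pmatrix}1&q_W\\p_W&p_Wq_W+T_W\end{pmatrix},
$$
with a column $p_W$, a row $q_W$ and a square matrix $T_W$ of size $d-1$. In the chart $y\mapsto(1,y)$, its projective action is
\begin{equation}\label{action}
y\longmapsto p_W+\frac{T_Wy}{1+q_Wy}.
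\end{equation}

\begin{lemma}\label{birk}
For every infinite word $\bx$ over $\cA$, the directions of the columns of $M_{x_1\cdots x_n}$ converge to a common limit $(1,\xi(\bx))$. There are positive constants $C_0,c_0$ such that, for $|W|\ge\ell_0$,
$$
|p_W|,\ |q_W|\le C_0,\quad |T_W|\le C_0\rme^{-c_0|W|},\quad h(p_W),\ h(q_W),\ h(T_W)\le C_0|W|,
$$
and such that $|\xi(\bx)-\xi(\bx')|\le C_0\rme^{-c_0|W|}$ if $W$ is a prefix of both $\bx$ and $\bx'$.
\end{lemma}

\begin{proof}
Cut $W$ into pieces whose lengths lie in $[\ell_0,2\ell_0)$. Their matrices belong to a fixed finite set of positive matrices, and a positive matrix strictly contracts Hilbert's metric \cite{Bir}. Hence the directions in $M_W\cC$ lie in a fixed compact set of positive directions, and form a set whose diameter is exponentially small in $|W|$. This gives the assertions on $\xi$ and the bound for $|p_W|$. Transposing, we bound $|q_W|$. The $(i+1)$-th column of $M_W$ corresponds to the point $p_W+T_{W,i}/q_{W,i}$, where $T_{W,i}$ is the $i$-th column of $T_W$. The bound for $|T_W|$ follows. Finally, the entries of $M_W$ have height $O(|W|)$.
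\end{proof}

Let $\cB$ be another finite alphabet. For $a,b$ in $\cB$, introduce a column $p_a$, a row $q_a$, a scalar $r_{ab}$ and a square matrix $T_a$, all with indeterminate entries. Let $s$ be the list of the entries of the $p_a$, $q_a$ and $r_{ab}$, and let $t$ be the list of the entries of the $T_a$. To a morphism $\Theta:\cB^*\to\cA^*$ with $|\Theta(a)|\ge\ell_0$ for all $a$, we associate the point $z(\Theta)=(s,t)$ given by
$$
p_a=p_{\Theta(a)},\quad q_a=q_{\Theta(a)},\quad r_{ab}=\frac1{1+q_ap_b},\quad T_a=T_{\Theta(a)} .
$$
At such a point we have $|s|<C_1:=C_0+1$. For a multi-index $\alpha$, the symbol $|\alpha|$ denotes the sum of its entries.

\begin{proposition}\label{series}
Let $\bx$ be an infinite word over $\cB$. There are $\rho>0$ and a vector $H$ of holomorphic functions on the polydisc $\{|s|<C_1,\ |t|<\rho\}$ with the following properties.
\begin{enumerate}
\item[(i)] The Taylor series of $H$ at the origin has integer coefficients and involves only monomials $s^\alpha t^\beta$ with $|\alpha|\le4|\beta|+1$.
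\item[(ii)] We have $H(z(\Theta))=\xi(\Theta(\bx))$ whenever $z(\Theta)$ lies in the polydisc.
\end{enumerate}
\end{proposition}

\begin{proof}
Set
$$
\Phi_{ab}(\eta)=\frac{r_{ab}T_a(p_b+\eta)}{1+r_{ab}q_a\eta},\qquad
H_n=p_{x_1}+\Phi_{x_1x_2}\circ\cdots\circ\Phi_{x_{n-1}x_n}(0).
$$
On the ball $|\eta|\le1/(2dC_1^2)$, the denominator has modulus at least $1/2$. If $\rho$ is small enough, each $\Phi_{ab}$ maps this ball into itself with Lipschitz constant at most $1/2$. Thus $H_n$ converges uniformly on the polydisc to a holomorphic limit $H$.

Consider the vectors with entries in $\Z[s][[t]]$ all of whose monomials satisfy $|\alpha|\le4|\beta|-2$. If $\eta$ is such a vector, so is $r_{ab}T_a(p_b+\eta)$, while the monomials of the powers of $r_{ab}q_a\eta$ satisfy $|\alpha|\le4|\beta|$. Hence $\Phi_{ab}$ preserves this set of vectors. Moreover, if two of them agree modulo $(t)^j$, then their images agree modulo $(t)^{j+1}$. So each Taylor coefficient of $H_n$ is ultimately constant, and (i) follows.

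At the point $z(\Theta)$, formula \eqref{action} says that $M_{\Theta(a)}$ sends $p_b+\eta$ to $p_a+\Phi_{ab}(\eta)$. Therefore $(1,H_n)$ is proportional to the first column of $M_{\Theta(x_1\cdots x_n)}$. This proves (ii).
\end{proof}

The following weak form of uniqueness of expansions is all that we shall need.

\begin{definition}
An infinite word $\bu$ over $\cA$ is determined by its limit if there is an integer $N$ such that $\bu$ is the only infinite word $\bx$ with $\xi(\bx)=\xi(\bu)$ all of whose factors of length $N$ occur in $\bu$.
\end{definition}

\begin{lemma}\label{settings}
In each of the three settings of Theorem \ref{trans}, let $\bu$ be an expansion, or an address, involving finitely many letters. There are matrices $M_a$ with real algebraic entries, satisfying \eqref{pos}, for which $\bu$ is determined by its limit, and such that $\xi(\bu)$ is algebraic if the point (in case {\rm(ii)}, the direction) represented by $\bu$ is algebraic.
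\end{lemma}

\begin{proof}
In case (ii), take $M_a=A_a$ and recall that expansions are unique.

In case (iii), choose a simplex with rational vertices which contains the attractor in its interior, and let $M_a$ be the matrix of $f_a$ in barycentric coordinates. Long compositions of the $f_a$ map the simplex into its interior, which is \eqref{pos}. The vector $(1,\xi(\bx))$ is proportional to the barycentric coordinates of the point with address $\bx$, and addresses are unique.

In case (i), let $d=m+1$, let $e_0,\ldots,e_m$ be the canonical basis, and let $M_a$ have columns $e_1,\ldots,e_m,(1,a_1,\ldots,a_m)^\top$. Then $(1,\alpha^{(n)})$ is a positive multiple of $M_{a^{(n)}}(1,\alpha^{(n+1)})$. The letters of $\bu$ satisfy $a_i\ge0$ and $a_m\ge1$. So $M_a$ is entrywise at least $M_{(0,\ldots,0,1)}$, which is primitive, its graph being a cycle with one loop. Thus \eqref{pos} holds and $\xi(\bu)=\alpha^{(1)}$.

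By a theorem of Perron \cite{Per}, a sequence $(a^{(n)})_{n\ge0}$ in $\Z^m$ is produced by the algorithm, applied to the limit of its convergents, if and only if for every $n\ge1$ the entries of $a^{(n)}$ are nonnegative and
$$
\bigl(a_m^{(n)},a_{m-1}^{(n+1)},\ldots,a_{m-i}^{(n+i)}\bigr)\succeq
\bigl(a_i^{(n)},a_{i-1}^{(n+1)},\ldots,a_1^{(n+i-1)},1\bigr),\quad0\le i<m,
$$
in the lexicographic order. Each condition involves at most $m$ consecutive letters. Hence, if all the factors of length $m$ of $\bx$ occur in $\bu$, then the algorithm applied to $\xi(\bx)$ produces $x_1,x_2,\ldots$ We may take $N=m$.
\end{proof}

\section{When the Diophantine exponent is infinite}\label{liouville}

We use Liouville's inequality: a nonzero algebraic number $\zeta$ of degree at most $\delta$ satisfies $\log|\zeta|\ge-\delta\,h(\zeta)$. A word $\bu$ has \emph{infinite Diophantine exponent} if, for every $w$, there are finite words $U$ and $V$, with $V$ nonempty, such that $\bu$ and $UVVV\ldots$ have a common prefix of length at least $w|UV|$. The next statement is needed only for Corollary \ref{sturm}.

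\begin{proposition}\label{dio}
Assume that $\bu$ is determined by its limit, is not ultimately periodic, and has infinite Diophantine exponent. Then $\xi(\bu)$ has a transcendental coordinate.
\end{proposition}

\begin{proof}
Suppose that $\xi(\bu)$ is algebraic. Take $w$ large and put $\bx=UVVV\ldots$ The vector $(1,\xi(VVV\ldots))$ is the Perron eigenvector of $M_V^{\ell_0}$. The corresponding eigenvalue is simple, has degree at most $d$ over $K$, and has height $O(|V|)$. By Cramer's rule, the coordinates of $\xi(\bx)$ have bounded degree and height $O(|UV|)$. On the other hand,
$$
|\xi(\bu)-\xi(\bx)|\le C_0\rme^{-c_0w|UV|}.
$$
For large $w$, Liouville's inequality gives $\xi(\bx)=\xi(\bu)$. Every factor of length $N$ of $\bx$ occurs in its prefix of length $|UV|+N$, hence in $\bu$ if $w>N$. We get $\bu=\bx$, a contradiction.
\end{proof}

\section{Vanishing at algebraic points}\label{vanishing}

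The following proposition says that a power series of the type met in Section \ref{products} cannot be extremely small along our algebraic points without vanishing there. The limit of these points may have transcendental coordinates. A related statement for $S$-unit points was derived from the Subspace Theorem by Corvaja and Zannier \cite{CZ}. Counting dimensions modulo an ideal of relations, as we do, is familiar in Mahler's method; see for instance \cite{AF}.

\begin{proposition}\label{vanish}
Let $K\subset\C$ be a number field and $\kappa$ a positive integer. Let $F(s,t)$ be holomorphic on an open polydisc centred at the origin. Assume that its Taylor series has coefficients in $K$ and involves only monomials $s^\alpha t^\beta$ with $|\alpha|\le\kappa(|\beta|+1)$. Let $z_k=(s_k,t_k)$ be points with coordinates in $K$ which converge to a point $z_\infty=(s_\infty,0)$ of the polydisc. Assume that there are real numbers $n_k$ tending to infinity such that
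$$
h(z_k)=O(n_k),\qquad|t_k|\le\rme^{-n_k},\qquad\lim_{k\to\infty}\frac{\log|F(z_k)|}{n_k}=-\infty .
$$
Then $F(z_k)=0$ for every large $k$.
\end{proposition}

\begin{proof}
Suppose not. After extraction, $F(z_k)\ne0$ for every $k$. The ring $\cO_\infty$ of germs of holomorphic functions at $z_\infty$ is Noetherian. To an infinite set $\cN$ of indices, associate the ideal of the germs which vanish at $z_k$ for all large $k$ in $\cN$. Choose $\cN$ so that this ideal $\gp$ is maximal among the ideals so obtained, and discard the other indices. Then a germ outside $\gp$ vanishes at only finitely many $z_k$. In particular, $\gp$ is prime, and $F$ is a nonzero element of the domain $R=\cO_\infty/\gp$.

Let $I$ be the ideal of $R$ generated by the variables $t$. By the Artin--Rees lemma, there is an integer $\lambda\ge1$ such that $I^J\cap FR\subset FI^{J-\lambda}$ for $J\ge\lambda$. Since $R$ is a domain,
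\begin{equation}\label{AR}
G\in R,\quad FG\in I^J\quad\Longrightarrow\quad G\in I^{J-\lambda}.
\end{equation}

All dimensions below are taken over $K$. Let $V_L$ be the image in $R$ of the polynomials in $K[s,t]$ of total degree at most $L$. By Hilbert's theorem, $\dim V_L$ agrees for large $L$ with a nonzero polynomial in $L$, of degree $r$, say. Let $E(D,J)$ be the $K$-subspace of $R/I^J$ spanned by the monomials $s^\alpha t^\beta$ with $|\alpha|\le D+\kappa|\beta|$. Only those with $|\beta|<J$ contribute, so
$$
\delta_i:=\dim E(\kappa i,\lambda i)\le\dim V_{\kappa i+(\kappa+1)\lambda i}=O(i^r).
$$

Modulo $I^J$, the germ $F$ equals the polynomial formed by the terms of its Taylor series at the origin with $|\beta|<J$. Our assumption on these terms shows that multiplication by $F$ maps $E(D,J)$ into $E(D+\kappa,J)$. By \eqref{AR}, the kernel of this map is contained in the kernel of the natural surjection from $E(D,J)$ onto $E(D,J-\lambda)$. Consequently, the quotient
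$$
Q_i=E(\kappa i,\lambda i)\,/\,F\,E(\kappa(i-1),\lambda i)
$$
has dimension at most $\delta_i-\delta_{i-1}$. Summing these differences over dyadic intervals, we find infinitely many $i$ for which $\dim Q_i=O(i^{r-1})$.

Fix $\varepsilon$ with $0<\varepsilon\le1$, and put $L=\lfloor\varepsilon i\rfloor$. The space $V_L$ maps into $E(\kappa i,\lambda i)$, and we can choose $i$ such that $\dim V_L>\dim Q_i$. There is then a polynomial $P$ in $K[s,t]$, of degree at most $\varepsilon i$, whose image in $R$ is nonzero and lies in $FR+I^{\lambda i}$. We keep $i$ and $P$ fixed and let $k$ tend to infinity. Since germs are bounded near $z_\infty$, we get, for large $k$,
$$
0<|P(z_k)|\ll_P|F(z_k)|+|t_k|^{\lambda i}\ll_P\rme^{-in_k}.
$$
But Liouville's inequality yields
$$
\log|P(z_k)|\ge-C_2\,\varepsilon i\,n_k-O_P(1),
$$
where $C_2$ depends only on $K$, on the number of variables and on the bound for $h(z_k)/n_k$. These estimates are incompatible if $C_2\varepsilon<1$.
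\end{proof}

\section{Transcendence for words of low complexity}\label{low}

In view of Lemma \ref{settings}, Theorem \ref{trans} is a consequence of the following statement.

\begin{theorem}\label{general}
Let $(M_a)_{a\in\cA}$ be matrices with real algebraic entries satisfying \eqref{pos}. Let $\bu$ be an infinite word over $\cA$ which is determined by its limit, has finite critical exponent and satisfies \eqref{lowc}. If $\xi(\bu)$ is algebraic, then $\bu$ is morphic.
\end{theorem}

Let $\bu$ be such a word, with no $\nu$-th power, and write $p(n)=p(n,\bu)$. Note that $\bu$ is not ultimately periodic. There are an integer $C$ and an infinite set $\cN$ of positive integers such that
\begin{equation}\label{goodn}
p(n)\le Cn,\qquad p(n+1)-p(n)\le C,\qquad n\in\cN .
\end{equation}
Indeed, if $p(2n_0)\le Cn_0$, then some $n$ in $[n_0,2n_0)$ satisfies \eqref{goodn}. Put $\mu=2C$.

Fix $n$ in $\cN$. A factor $w$ of $\bu$ is \emph{right special} if $wa$ is a factor for at least two letters $a$. We call $i\ge n$ an \emph{$n$-cut} if $u_{i-n+1}\cdots u_i$ is right special, and we call $u_{i-n+1}\cdots u_iu_{i+1}$ the \emph{type} of this cut. There are at most $2(p(n+1)-p(n))\le\mu$ types. We label them by distinct elements of $\{1,\ldots,\mu\}$.

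Any $p(n)+1$ consecutive integers $i\ge n$ include an $n$-cut. Otherwise, two of the corresponding factors of length $n$ would coincide, each factor between them would determine the next one, and $\bu$ would be ultimately periodic. Let $i_1<i_2<\cdots$ be the $n$-cuts. A factor which is not right special has only one extension to the right. Hence the block $u_{i_k+1}\cdots u_{i_{k+1}}$ depends only on the label $j$ of the type of $i_k$. We denote it by $\Theta_n(j)$, and we put $\Theta_n(0)=u_1\cdots u_{i_1}$. Then
$$
\bu=\Theta_n(\bd^{(n)}),
$$
where $\bd^{(n)}$ consists of the letter $0$ followed by the labels of $i_1,i_2,\ldots$

\begin{lemma}\label{lengths}
If $X$ is a factor of length $\mu$ of $\bd^{(n)}$, then
$$
n/\nu\le|\Theta_n(X)|\le\mu(C+1)n .
$$
\end{lemma}

\begin{proof}
Each block has length at most $n+p(n)$, which gives the upper bound. If $X$ begins with $0$, then $|\Theta_n(X)|\ge n$. Otherwise, two of the $\mu+1$ cuts which bound its blocks have the same type. If their distance is $\ell$, then $\bu$ has a factor of length $n+\ell$ with period $\ell$. This forces $n+\ell<\nu\ell$.
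\end{proof}

By compactness, we may shrink $\cN$ so that $\bd^{(n)}$ converges, as $n$ tends to infinity in $\cN$, to a word $\bd$ over $\{0,\ldots,\mu\}$. The letter $0$ occurs in $\bd$ only at the beginning. After removing finitely many $n$, every factor of $\bd$ of length at most $\mu$ occurs in every $\bd^{(n)}$. In particular, the word
$$
\bv_n=\Theta_n(\bd)
$$
is defined for $n$ in $\cN$.

\begin{lemma}\label{glue}
Every factor of length $n+1$ of $\bv_n$ occurs in $\bu$. If $\bv_n=\bu$, then $\bd^{(n)}=\bd$.
\end{lemma}

\begin{proof}
For a label $j\ge1$, let $w_j$ be the prefix of length $n$ of the corresponding type, and put $X_j=w_j\Theta_n(j)$. Put also $X_0=\Theta_n(0)$. Each $X_j$ is a factor of $\bu$. Its only right special factors of length $n$ are its suffix and, when $j\ge1$, its prefix.

If $jj'$ occurs in $\bd$, then it occurs in $\bd^{(n)}$, and so $X_j$ ends with $w_{j'}$. Hence $\bv_n$ is obtained by gluing the words $X_j$, in the order given by $\bd$, along overlaps of length $n$. Every factor of length $n+1$ of $\bv_n$ lies within one of them. If $\bv_n=\bu$, this description also shows that the $n$-cuts are exactly the ends of the blocks of $\Theta_n(\bd)$, and that their labels are the successive nonzero letters of $\bd$.
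\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Enlarge $K$ so that it contains the coordinates of $\xi(\bu)$. Cut $\bd$ into consecutive words of length $\mu$, and regard it as an infinite word $\bx$ over the finite set $\cB$ of the words which appear in this way. Each $\Theta_n$ induces a morphism from $\cB^*$ to $\cA^*$ which sends $\bx$ to $\bv_n$. For large $n$ in $\cN$, let $z_n=(s_n,t_n)$ be the point associated with this morphism in Section \ref{products}. Lemmas \ref{birk} and \ref{lengths} give, for some $c_1>0$ and all large $n$,
$$
|s_n|\le\max\{C_0,1\}<C_1,\qquad|t_n|\le\rme^{-c_1n},\qquad h(z_n)=O(n).
$$
Shrinking $\cN$ again, we may assume that $z_n$ converges.

Let $H$ be attached to $\bx$ by Proposition \ref{series}, so that $H(z_n)=\xi(\bv_n)$ for large $n$. The words $\bd$ and $\bd^{(n)}$ have a common prefix whose length tends to infinity. By Lemma \ref{lengths}, the words $\bv_n$ and $\bu$ have a common prefix whose length, divided by $n$, tends to infinity. Lemma \ref{birk} then gives
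$$
\frac1n\log|H(z_n)-\xi(\bu)|\longrightarrow-\infty .
$$
We apply Proposition \ref{vanish}, with $\kappa=4$ and with the numbers $c_1n$ in the role of the $n_k$, to each coordinate of $H-\xi(\bu)$. It shows that $\xi(\bv_n)=\xi(\bu)$ for all large $n$ in $\cN$. As $\bu$ is determined by its limit, Lemma \ref{glue} yields first $\bv_n=\bu$ and then
\begin{equation}\label{same}
\bd^{(n)}=\bd\quad\text{for all large }n\text{ in }\cN .
\end{equation}

Choose $n<n'$ satisfying \eqref{same}, with $n'>|\Theta_n(0)|$. A suffix of a right special factor is right special, so every $n'$-cut is an $n$-cut. The type of an $n'$-cut determines the $n'$ letters before it and all the letters up to the next $n'$-cut. It therefore determines the labels of the $n$-cuts from this $n'$-cut, included, to the next one, excluded. If its label is $j$, let $\sigma(j)$ be the nonempty word formed by these labels. Let $\sigma(0)$ be the letter $0$ followed by the labels of the $n$-cuts which precede the first $n'$-cut. There is at least one of them, by our choice of $n'$.

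By construction, $\bd^{(n)}=\sigma(\bd^{(n')})$, that is, $\bd=\sigma(\bd)$. Since $\sigma$ is nonerasing and $|\sigma(0)|\ge2$, we have $\bd=\sigma^\infty(0)$. Thus $\bu=\Theta_n(\bd)$ is morphic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sturm}]
Let $\bu$ be a Sturmian word of slope $\theta$ which is the Jacobi--Perron expansion of an algebraic vector. If $\theta$ has unbounded partial quotients, then $\bu$ has infinite Diophantine exponent \cite[Proposition 11.1]{AB11}. This contradicts Lemma \ref{settings} and Proposition \ref{dio}.

So $\theta$ has bounded partial quotients, and $\bu$ has finite critical exponent by a theorem of Mignosi \cite{Mig}. Since $p(n,\bu)=n+1$, Theorem \ref{trans} shows that $\bu$ is morphic. Sturmian words are uniformly recurrent, and a uniformly recurrent morphic word is the image under a morphism of a fixed point of a primitive morphism \cite{Du13}. A Sturmian word of this form has quadratic slope \cite{BHZ}. Hence $\theta$ is quadratic.
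\end{proof}

\begin{thebibliography}{99}

\bibitem{AMR} F. Accossato, N. Murru and G. Romeo, \emph{Transcendence criteria for multidimensional continued fractions}, arXiv:2505.03384.

\bibitem{AB07} B. Adamczewski and Y. Bugeaud, \emph{On the complexity of algebraic numbers I. Expansions in integer bases}, Ann. of Math. 165 (2007), 547--565.

\bibitem{AB11} B. Adamczewski and Y. Bugeaud, \emph{Nombres r\'eels de complexit\'e sous-lin\'eaire : mesures d'irrationalit\'e et de transcendance}, J. reine angew. Math. 658 (2011), 65--98.

\bibitem{AF} B. Adamczewski and C. Faverjon, \emph{A new proof of Nishioka's theorem in Mahler's method}, C. R. Math. Acad. Sci. Paris 361 (2023), 1011--1028.

\bibitem{ADQZ} J.-P. Allouche, J. L. Davison, M. Queff\'elec and L. Q. Zamboni, \emph{Transcendence of Sturmian or morphic continued fractions}, J. Number Theory 91 (2001), 39--66.

\bibitem{AS} J.-P. Allouche and J. Shallit, \emph{Automatic Sequences: Theory, Applications, Generalizations}, Cambridge University Press, 2003.

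\bibitem{Ben} C. H. Bennett, \emph{Logical reversibility of computation}, IBM J. Res. Develop. 17 (1973), 525--532.

\bibitem{BHZ} V. Berth\'e, C. Holton and L. Q. Zamboni, \emph{Initial powers of Sturmian sequences}, Acta Arith. 122 (2006), 315--347.

\bibitem{Bir} G. Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957), 219--227.

\bibitem{Bu13} Y. Bugeaud, \emph{Automatic continued fractions are transcendental or quadratic}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 1005--1022.

\bibitem{BL} Y. Bugeaud and M. Laurent, \emph{Transcendence and continued fraction expansion of values of Hecke--Mahler series}, Acta Arith. 209 (2023), 59--90.

\bibitem{Cob} A. Cobham, \emph{On the Hartmanis--Stearns problem for a class of tag machines}, Ninth Annual Symposium on Switching and Automata Theory, IEEE, 1968, 51--60.

\bibitem{CZ} P. Corvaja and U. Zannier, \emph{$S$-unit points on analytic hypersurfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005), 76--92.

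\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric Varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{Du98} F. Durand, \emph{A characterization of substitutive sequences using return words}, Discrete Math. 179 (1998), 89--101.

\bibitem{Du13} F. Durand, \emph{Decidability of uniform recurrence of morphic sequences}, Internat. J. Found. Comput. Sci. 24 (2013), 123--146.

\bibitem{FM} S. Ferenczi and C. Mauduit, \emph{Transcendence of numbers with a low complexity expansion}, J. Number Theory 67 (1997), 146--161.

\bibitem{LvdP} J. H. Loxton and A. J. van der Poorten, \emph{Arithmetic properties of certain functions in several variables III}, Bull. Austral. Math. Soc. 16 (1977), 15--47.

\bibitem{Mah} K. Mahler, \emph{Arithmetische Eigenschaften der L\"osungen einer Klasse von Funktionalgleichungen}, Math. Ann. 101 (1929), 342--366.

\bibitem{Mig} F. Mignosi, \emph{Infinite words with linear subword complexity}, Theoret. Comput. Sci. 65 (1989), 221--242.

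\bibitem{Per} O. Perron, \emph{Grundlagen f\"ur eine Theorie des Jacobischen Kettenbruchalgorithmus}, Math. Ann. 64 (1907), 1--76.

\bibitem{vdPS} A. J. van der Poorten and J. Shallit, \emph{Folded continued fractions}, J. Number Theory 40 (1992), 237--250.

\bibitem{Schl} J. Schleischitz, \emph{On intrinsic and extrinsic rational approximation to Cantor sets}, arXiv:1812.10689.

\bibitem{Schw} F. Schweiger, \emph{Multidimensional Continued Fractions}, Oxford University Press, 2000.

\bibitem{Shi} H. Shimizu, \emph{On discontinuous groups operating on the product of the upper half planes}, Ann. of Math. 77 (1963), 33--71.

\bibitem{Tam} J. Tamura, \emph{A class of transcendental numbers having explicit $g$-adic and Jacobi--Perron expansions of arbitrary dimension}, Acta Arith. 71 (1995), 301--329.

\end{thebibliography}

\end{document}
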